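\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\u}{{\bf u}}
\renewcommand{\v}{{\bf v}}
\renewcommand{\O}{\Omega}
\newcommand{\ff}{{\bf f}}
\newcommand{\E}{{\bf E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Dv}{{\rm div}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Formation of vacuum for the Navier-Stokes equations]
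{Finite Time Formation of Vacuum for 2D and 3D Degenerate Compressible Navier-Stokes Equations with a Smooth Force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76N10, 35B44}
\keywords{Finite time singularity, compressible Navier-Stokes equations, shallow water equations, vacuum, degenerate viscosity.}

\begin{document}
\begin{abstract}
We construct finite time singularities for the compressible Navier-Stokes equations with viscosity proportional to the density, the system for which Vasseur and Yu \cite{VY} obtained global weak solutions. In dimensions two and three, for any $\gamma>1$ and any smooth initial data with positive density, there is a $C^\infty$ force per unit mass under which the solution develops a vacuum and a vortex sheet at a prescribed time. The density and the velocity stay bounded, and the force vanishes to infinite order on the singular set. The main point is that the logarithmic gradient of the density can be controlled inside a thin sheared film, at a cost which tends to zero with the thickness of the film. In particular, global regularity fails for the smoothly forced two dimensional viscous shallow water equations.
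\end{abstract}

\maketitle

\section{Introduction}
A basic open question on viscous compressible flows with degenerate viscosity is whether a smooth solution with positive density can reach the vacuum in finite time. We answer it here, in the presence of a smooth force, for the system
\begin{equation}\label{NS}
\begin{split}
&\rho_t+\Dv(\rho\u)=0,\\
&(\rho\u)_t+\Dv(\rho\u\otimes\u)+\nabla\rho^\gamma-\Dv(\rho\,\mathbb S\u)=\rho\ff,
\end{split}
\end{equation}
with initial data
\begin{equation}\label{data}
(\rho,\u)|_{t=0}=(\rho_0,\u_0)\in C^\infty(\O),\qquad \rho_0>0.
\end{equation}
Here $\gamma>1$, and $\O=\T^2$ or $\T^3$ with $\T=\R/2\pi\mathbb Z$. The first two coordinates are called $x$ and $y$. We write $(\nabla\u)_{ij}=\p_ju_i$ and
$$\mathbb S\u=\nu\nabla\u+(1-\nu)\nabla^T\u,\qquad \nu\in\{\tfrac12,1\}.$$
The choice $\nu=\frac12$ gives the strain tensor $\mathbb D\u$ and the equations of \cite{VY}. The choice $\nu=1$ gives the other commonly used viscous term, $\Dv(\rho\nabla\u)$.
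\vskip0.3cm

When $\gamma=2$ and $\O=\T^2$, \eqref{NS} is the viscous shallow water system, $\rho$ is the depth, and a vacuum is a dry spot. Its global solvability for large data was raised by Lions \cite{Lions}. Building on the entropy of Bresch, Desjardins and Lin \cite{BD,BDL} and on the compactness theorem of Mellet and Vasseur \cite{MV}, global weak solutions were constructed by Vasseur-Yu \cite{VY} and by Li-Xin \cite{LX}; see also \cite{LV,BVY}. Most of the difficulty in these works comes from the possible presence of vacuum. They do not decide whether vacuum, or any other singularity, can arise from the data \eqref{data}.
\vskip0.3cm

For unforced flows with symmetry, no singularity occurs. In one dimension this is due to Haspot \cite{Haspot}; see also \cite{CDNP}. Chen-Zhang-Zhu \cite{CZZ} proved that large radial solutions are globally regular, for $\gamma>1$ in 2D and $1<\gamma<3$ in 3D. Huang-Meng-Zhang \cite{HMZ} treated radial flows in a disk, and Huang-Lei-Meng \cite{HLM} allowed swirl, for both values of $\nu$. Singularities from positive density are known for other viscosity laws $\rho^\alpha$. Implosion was obtained for $\alpha=0$ by Merle-Rapha\"el-Rodnianski-Szeftel \cite{MRRS}, and for a range of $\alpha<\frac12$ by Chen-Liu-Zhu \cite{CLZ}. Huang-Li \cite{HL} produced vacuum on the boundary of a ball for a range of $\alpha>1$. To our knowledge, no singularity from smooth positive data was known for \eqref{NS}, with or without a smooth force.
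\vskip0.3cm

The obstacle to such a singularity is the structure behind the existence theory. The effective velocity $\v=\u+\nabla\log\rho$ satisfies
\begin{equation}\label{effective}
\v_t+\u\cdot\nabla\v+\gamma\rho^{\gamma-1}(\v-\u)=\frac\nu\rho\,\Dv\big(\rho(\nabla\u-\nabla^T\u)\big)+\ff .
\end{equation}
Thus, besides the energy identity
\begin{equation}\label{energy}
\frac d{dt}\int_\O\Big(\frac12\rho|\u|^2+\frac{\rho^\gamma}{\gamma-1}\Big)+\int_\O\rho\,\mathbb S\u:\nabla\u=\int_\O\rho\ff\cdot\u,
\end{equation}
smooth solutions obey the Bresch-Desjardins identity
\begin{equation}\label{BD}
\begin{split}
\frac d{dt}\int_\O\Big(\frac12\rho|\v|^2+\frac{\rho^\gamma}{\gamma-1}\Big)&+\frac4\gamma\int_\O|\nabla\rho^{\frac\gamma2}|^2\\
&+\frac\nu2\int_\O\rho|\nabla\u-\nabla^T\u|^2=\int_\O\rho\ff\cdot\v.
\end{split}
\end{equation}
For one dimensional or radial flows, the vorticity term in \eqref{effective} is absent. Then $\nabla\log\rho$ stays bounded as long as $\u$ and $\ff$ do, and no choice of a bounded force can create a vacuum with bounded velocity. Our aim is to show that the vorticity term removes this restriction.
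\vskip0.3cm

For a solution of the continuity equation with $\rho>0$, we define the \emph{defect}
$$\E=\u_t+\u\cdot\nabla\u-\frac1\rho\Dv(\rho\,\mathbb S\u).$$
Such a flow solves \eqref{NS} exactly when
\begin{equation}\label{force}
\ff=\E+\frac\gamma{\gamma-1}\nabla\rho^{\gamma-1}.
\end{equation}
We set $\Sigma=\{\sin y=0\}$ and $\u_*=\operatorname{sgn}(\sin y)\,{\bf e}_1$. The first theorem contains the construction.

\begin{Theorem}\label{thm1}
Let $T>0$ and $\bar\rho>0$. There exist $t_0\in(0,T)$, a smooth solution $(\rho,\u)$ of the continuity equation on $[t_0,T)\times\T^2$ with $\rho>0$ and mean density $\bar\rho$, and a function $\rho_*(y)\geq0$ vanishing exactly on $\Sigma$, such that the following holds as $t\to T$.
\begin{itemize}
\item[(a)] The defect $\E$ and each of its space-time derivatives tend to $0$ uniformly on $\T^2$.
\item[(b)] For every $a>0$, the function $\rho_*^a$ is smooth, and $\rho^a-\rho_*^a$ and each of its space-time derivatives tend to $0$ uniformly on $\T^2$.
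\item[(c)] The velocity is bounded, and $\u\to\u_*$ locally uniformly outside $\Sigma$.
\end{itemize}
\end{Theorem}

By a smooth solution of \eqref{NS} we always mean one with positive density. It is determined by its data and force, by the usual $L^2$ estimate for the difference of two solutions. From Theorem \ref{thm1} we deduce our main result.

\begin{Theorem}\label{thm2}
Let $\O=\T^2$ or $\T^3$, $\gamma>1$, $T>0$, and let $(\rho_0,\u_0)$ be any data satisfying \eqref{data}. There is a force
$$\ff={\bf g}-\nabla b,\qquad b\in C^\infty(\O),\quad {\bf g}\in C^\infty([0,\infty)\times\O),\quad {\bf g}=0\ \text{ for }t\geq T,$$
vanishing to infinite order on $\{T\}\times\Sigma$, for which \eqref{NS}-\eqref{data} has a smooth solution on $[0,T)$ with the following properties. Both $\rho$ and $\u$ are bounded. As $t\to T$, the density converges in $C^\infty(\O)$ to a function $\rho_*$ whose zero set is $\Sigma$, and $\u\to\u_*$ locally uniformly outside $\Sigma$. In particular,
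$$\lim_{t\to T}\min_\O\rho(t)=0,\qquad \lim_{t\to T}\|\u(t)\|_{C^\alpha(\O)}=\infty\quad\text{for every }\alpha>0.$$
Moreover, for every $j\in\mathbb N$ and $\delta>0$, the same conclusions hold for some data \eqref{data} and some $T>0$ with $\|\ff\|_{C^j([0,\infty)\times\O)}\leq\delta$.
\end{Theorem}

\begin{Remark}
One may start from rest, with $\rho_0=1$ and $\u_0=0$. For shallow water, $b$ is a fixed smooth bottom and ${\bf g}$ is a smooth stirring which dies out at time $T$. It is the force per unit mass that is smooth, so nothing is hidden in the vanishing factor $\rho$ in \eqref{NS}.
\end{Remark}

\begin{Remark}\label{weak}
Extended by $(\rho_*,\u_*)$ for $t\geq T$, the solution is a global weak solution with the regularity required in \cite{VY}, and it satisfies \eqref{energy} and \eqref{BD}; see section 6. Hence these identities, even together with $L^\infty$ bounds on $\rho$ and $\u$, do not prevent vacuum.
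\end{Remark}

\begin{Remark}
The force is used in an essential way, and we do not settle the case $\ff=0$. Nor do we treat the shallow water model with the additional viscous term $\nabla(\rho\,\Dv\u)$.
\end{Remark}

Let us describe the mechanism. Two layers of fluid slide past each other with velocities $\pm{\bf e}_1$. They are separated by a film of light fluid of thickness $\ell$. Displacing the layers vertically by an amount of order $\ell$ changes the density in the film by a factor of order one, but it requires only a force of size $\ell$ times a power of the frequency. If all frequencies are $\ell^{-o(1)}$, this force tends to zero in $C^\infty$ with $\ell$. So the density at the center of the film is a free control. By \eqref{effective}, a control independent of $x$ essentially leaves $k=\p_y\log\rho$ unchanged along particles. A control oscillating in $x$ and $t$, however, interacts with the sliding and produces a second order drift of $k$. These drifts span a dense set of directions. We use them to keep the shape of the film while it becomes thinner and lighter.
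\vskip0.3cm

In section 2 we solve the equations in the film to arbitrary order in a small parameter $\e$. In section 3 we compute the drift. Section 4 proves the density of the drifts, by continuing them analytically to a complex value of the central density. In section 5 we iterate, let the mass $M$ of the film go to zero, and prove Theorem \ref{thm1}. Section 6 contains the proof of Theorem \ref{thm2}.
\vskip0.3cm

Several general ideas are borrowed. Building a singular flow whose residual is a smooth force is the strategy used for incompressible fluids by C\'ordoba and Mart\'inez-Zoroa \cite{CM}, and in \cite{OpenAI,LR}; we use none of their results. Producing Lie brackets with oscillating controls is classical \cite{KJ}, and Agrachev-Sarychev \cite{AS} applied such methods to the Navier-Stokes equations. The symmetrization in Lemma \ref{step} is the Prouhet-Thue-Morse recursion, in the spirit of concatenated dynamical decoupling \cite{KL}.

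\section{Approximation of the equations in a thin film}
Until the last step of section 5, we work with $(x,y)\in\T\times\R$, and write $\u=(u,w)$, $\E=(E_1,E_2)$. We replace $y$ by a mass coordinate $m$. Subscripts $t,x,m$ denote derivatives in the variables $(t,x,m)$.

\begin{Lemma}\label{mass}
Let $Y,\Psi$ be smooth functions of $(t,x,m)$ with $Y_m>0$. Put
$$y=Y,\quad \rho=\frac1{Y_m},\quad u=\Psi_m,\quad D=\p_t+u\p_x-\Psi_x\p_m,\quad w=DY,\quad \cD=\p_x-\rho Y_x\p_m.$$
As a function of $(t,x,y)$, the flow $(\rho,\u)$ solves the continuity equation, and
\begin{equation}\label{defect}
E_1=\cN_1-\nu(\rho^2u_m)_m,\qquad E_2=\cN_2+D\rho_m+\frac\nu\rho\cD(\rho^2u_m),
\end{equation}
where
$$\cN_1=Du-\frac1\rho\cD(\rho\cD u)-(1-\nu)(\rho\cD w)_m,\qquad \cN_2=Dw-\frac\nu\rho\cD(\rho\cD w).$$
\end{Lemma}

\begin{proof}
The Eulerian derivatives in $t$, $x$, $y$ are
\begin{equation}\label{euler}
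\p_t-\rho Y_t\p_m,\qquad \cD,\qquad \p_y=\rho\p_m.
\end{equation}
Since $Dt=1$, $Dx=u$ and $Dy=w$, the operator $D$ is the material derivative. Its flow preserves $dx\,dm=\rho\,dx\,dy$, which is the continuity equation. Note that $\rho_m=\p_y\log\rho$. Differentiating $D\log\rho=-\cD u-\p_yw$ in $y$ gives
$$\rho D\rho_m=-\cD(\rho\p_yu)-\p_y(\rho\p_yw).$$
It remains to insert this identity and \eqref{euler} in
\begin{align*}
\rho E_1&=\rho Du-\cD(\rho\cD u)-\p_y\big(\nu\rho\p_yu+(1-\nu)\rho\cD w\big),\\
\rho E_2&=\rho Dw-\cD\big(\nu\rho\cD w+(1-\nu)\rho\p_yu\big)-\p_y(\rho\p_yw).\qedhere
\end{align*}
\end{proof}

We now introduce weights. Fix a smooth nonincreasing function $\sK:(0,\infty)\to[1,\infty)$ such that
$$\sK(\lambda)=e^{\sqrt{|\log\lambda|}}\ \text{ near }0,\qquad \sK=1\ \text{ on }[1,\infty),\qquad -\lambda\sK'\leq\frac{\sK}{100}.$$
It satisfies
\begin{equation}\label{K}
\int_0^1\frac{d\lambda}{\lambda\sK(\lambda)}<\infty,\qquad \lim_{\lambda\to0}\lambda^a\sK(\lambda)=0\quad\text{for all }a>0.
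\end{equation}
The final density will have $|\rho_m|\simeq\sK(|m|)$. The first property places the vacuum at a finite distance, and the second makes the pressure term in \eqref{force} smooth. For $0<M\leq\frac13$, set
$$\lambda=\sqrt{m^2+M^2},\quad K=\sK(\lambda),\quad \ell=\frac1{\sK(M)},\quad \omega=\Big(\frac M\lambda\Big)^{\frac14}+\frac{\ell}{(1+\lambda)^{\frac14}}.$$
We have $(M/\lambda)^{1/100}\leq\ell K\leq1$, and hence
\begin{equation}\label{W1}
\omega\leq2\ell K\leq2,\qquad \frac M\ell\leq\lambda K\omega,\qquad \frac M{\ell^2}\leq\lambda K^2\omega.
\end{equation}
If $a=K^i\omega^j$ with $0\leq i\leq2$ and $0\leq j\leq1$, then $\lambda^{1/3}a$ is nondecreasing in $|m|$. Together with \eqref{K}, this gives, uniformly in $M$,
\begin{equation}\label{W2}
\begin{split}
&\int_0^{|m|}a\leq C\lambda a,\qquad \int_{|m|}^\infty\frac1{(\lambda K)^2}\simeq\frac1{\lambda K^2},\\
&\int_\R\frac\omega\lambda\leq\frac1\ell\int_\R\frac{\omega}{\lambda K}\leq C,\qquad \int_{|m|}^\infty\frac\omega\lambda\leq C|\log M|\,\omega .
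\end{split}
\end{equation}

Our functions depend on $m\in\R$, on two angles $\theta=(\theta_1,\theta_2)\in\T^2$, and on a slow time $s\in[0,1]$. For a weight $a(m)$, let $S(a)$ be the space of smooth functions for which all the norms
$$\|f\|_{a,j}=\max_{i+|\alpha|\leq j}\ \sup\ a^{-1}\lambda^i|\p_m^i\p_{\theta,s}^\alpha f|$$
are finite. We omit $a$ when it is clear. Multiplication maps $S(a)\times S(a')$ to $S(aa')$, and $\p_m$ maps $S(a)$ to $S(a/\lambda)$. For $a$ as in \eqref{W2}, $\int_0^m$ maps $S(a)$ to $S(\lambda a)$.

A \emph{state} is a pair $(M,k)$, where $k=k(m)\in S(K)$ is odd and
\begin{equation}\label{state}
C_0^{-1}K\frac m\lambda\leq k\leq C_0K\frac m\lambda\qquad\text{for }m\geq0.
\end{equation}
The constant $C_0$ will be fixed in section 5. The small parameter $\e$ is always such that $1/\e$ is an integer and $1/\e\geq|\log M|$.

We use the following convention for maps $\Phi$ between such spaces, depending on $(M,k,\e)$. We write $\Phi=O(\e^r)$ if $\Phi$ is smooth and, for every $i\geq0$, there is $d$ such that for all $j$
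\begin{equation}\label{O}
\|\Phi^{(i)}(z)[z_1,\dots,z_i]\|_j\leq C\e^r\|z_1\|_{j+d}\cdots\|z_i\|_{j+d}.
\end{equation}
Here $C$ is independent of $M$ and $\e$, and depends on $k$ and $z$ only through an upper bound for $\|k\|_{j+d}+\|z\|_{j+d}$. Functions are regarded as constant maps. The $O(1)$ maps are stable under composition, and the fundamental theorem of calculus gives the rule
\begin{equation}\label{rule}
\begin{split}
&\Phi=O(\e^r),\quad \Phi_1,\Phi_2=O(1),\quad \Phi_1-\Phi_2=O(\e^{r'})\\
&\qquad\Longrightarrow\quad \Phi\circ\Phi_1-\Phi\circ\Phi_2=O(\e^{r+r'}).
\end{split}
\end{equation}

Let $n(\theta,s)>0$ be smooth, $q\in S(K\omega)$ and $v\in S(\omega)$. The function $n$ is the control. It will range over a family which is bounded in $C^\infty$ and bounded away from zero, and constants may depend on this family. We define
\begin{equation}\label{ansatz}
\begin{split}
&\rho=\frac M\ell\,n+\int_0^m(k+q),\qquad \sigma=2\Big(\int_\R\rho^{-2}\Big)^{-1},\qquad U=-1+\sigma\int_{-\infty}^m\rho^{-2},\\
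&Y=\int_0^m\frac1\rho,\qquad \Psi=\int_0^m(U+v).
\end{split}
\end{equation}
Thus $U$ goes from $-1$ to $1$, with shear stress $\rho^2U_m=\sigma$ independent of $m$. We obtain a flow on $0\leq t\leq\e^6$ from Lemma \ref{mass} by substituting
$$\theta_1=\e^{-5}x+\sqrt2\,\e^{-7}t,\qquad \theta_2=\e^{-7}t,\qquad s=\e^{-6}t.$$
With $\p_i=\p_{\theta_i}$ and $\p_*=\sqrt2\,\p_1+\p_2$, this means that $\p_x=\e^{-5}\p_1$ and $\p_t=\e^{-6}(\p_s+\e^{-1}\p_*)$. Formula \eqref{defect} becomes
\begin{equation}\label{defect2}
\begin{split}
E_1&=\cN_1-\nu(\rho^2v_m)_m,\\
E_2&=\cN_2+\e^{-6}\big[(\p_s+\e^{-1}\p_*)q-\e(\cV+\cW)\big],
\end{split}
\end{equation}
where
\begin{equation}\label{V}
\begin{split}
\cV&=\cV(\rho)=-U\p_1\rho_m+\rho_{mm}\int_0^m\p_1U-\nu\frac{\p_1\sigma}\rho,\\
\cW&=-v\,\p_1\rho_m+\rho_{mm}\int_0^m\p_1v-\frac{\nu\e^5}\rho\cD(\rho^2v_m).
\end{split}
\end{equation}
If $n$ is constant, $q=q(m)$ and $v=0$, the flow is steady and parallel, with $\u=(U,0)$, and $\cV=\cW=\cN_1=\cN_2=0$. We call it a \emph{Couette flow}. The Couette flow of the state $(M,k)$ is the one with $n=1$ and $q=0$.

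By \eqref{state}, $\int_0^mk\simeq\int_M^\lambda\sK\simeq\lambda K-M/\ell$. So there is $c_0>0$ such that
\begin{equation}\label{rhosize}
\rho\simeq\lambda K\qquad\text{if }\|q\|_0<c_0.
\end{equation}
Our maps are defined on this set. We will only compose finitely many of them, each moving $q$ by $O(\e)$. Starting from $\|q\|_0<c_0/2$, these compositions are defined once $\e$ is small in terms of one norm of $k$ and of the argument. This is understood below.

Finally, fix a smooth $\chi_0$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let $\chi=\chi_0(\e^{30}K)$. This cut-off is bounded in $S(1)$. We will solve the equations where $\chi=1$. Elsewhere the terms $\cN_i$ will be left in the force.

\begin{Lemma}\label{est}
The following holds for maps of $(n,q,v)$, where $\p$ is any of $\p_1,\p_2,\p_s$.
\begin{itemize}
\item[(a)] The maps
\begin{gather*}
\rho^{\pm1}\in S((\lambda K)^{\pm1}),\qquad u-\frac m\lambda\in S(\omega),\qquad \p\rho\in S(\lambda K\omega),\\
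\p\Psi\in S(\lambda\omega),\qquad \p Y,\ \e^7w\in S(\ell),\qquad \cV,\ \cW\in S(K\omega)
\end{gather*}
are $O(1)$.
\item[(b)] The operators $\e^5\cD$, $\e^7D$ and $\e^7(\p_t-\rho Y_t\p_m)$ are $O(1)$ from $S(a)$ to $S(a)$, and $\p_y$ is $O(1)$ from $S(a)$ to $S(Ka)$.
\item[(c)] $\cN_1$ and $\cN_2$ are $O(\e^{-17})$ in $S(\ell K)$. Moreover, $\chi\cN_1\in S(K^2\omega)$ and $\chi\cN_2\in S(K\omega)$ are $O(\e^{13})$.
\item[(d)] For $g\in S(K^2\omega)$, the problem $\nu(\rho^2f_m)_m=g$, $f(\pm\infty)=0$, has a unique solution $f=\mathcal Gg$. The map $(n,q,g)\mapsto\mathcal Gg\in S(\omega)$ is $O(\e^{-1})$.
\end{itemize}
\end{Lemma}

\begin{proof}
All these maps are built from linear operations, products, and the inversion of $\rho$ and of $\int_\R\rho^{-2}$. By \eqref{rhosize} and \eqref{W2}, these two quantities are comparable to $\lambda K$ and $\ell^2/M$. So it is enough to keep track of the weights.

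(a) The claims on $\rho$ follow from \eqref{W1}. We have $\sigma\simeq M/\ell^2\leq\lambda K^2\omega$, so $U_m\in S(\omega/\lambda)$ and $\p_1\sigma/\rho\in S(K\omega)$. For $m\geq0$,
$$|U-1|=\sigma\int_m^\infty\rho^{-2}\leq C\omega,\qquad \Big|1-\frac m\lambda\Big|\leq\omega,$$
and similarly for $m\leq0$. This proves the claims on $u$ and $\p\Psi$. Next, $\p Y_m=-\p\rho/\rho^2\in S(\omega/(\lambda K))$. By \eqref{W2} and $\omega/K\leq2\ell$, we get $\p Y\in S(\ell)$. The claim on $w=Y_t+uY_x-\Psi_x/\rho$ follows. For $\cV$ and $\cW$, use \eqref{V}, $\p_1\rho_m=\p_1q$, $\rho_{mm}\in S(K/\lambda)$, and (b).

(b) The coefficients $\rho\,\p Y$ and $\p\Psi$ belong to $S(\lambda)$, and $\rho\in S(\lambda K)$.

(c) The functions $\e^7Du$ and $\e^5\cD u$ are $O(1)$ in $S(\omega)$. Hence $\cN_1=O(\e^{-12})$ in $S(\ell K)$ and $\cN_2=O(\e^{-17})$ in $S(\ell)$. On the support of $\chi$ we have $\e^{30}K\geq1$ and $\lambda<1$, so that $\ell\leq2\e^{30}K\omega$ there.

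(d) The solution is given by
$$\nu f_m=\rho^{-2}\Big(c+\int_0^mg\Big),\qquad c=-\frac\sigma2\int_\R\Big(\rho^{-2}\int_0^mg\Big)dm.$$
We have $\rho^{-2}\int_0^mg\in S(\omega/\lambda)$, so $|c|\leq C\sigma$ by \eqref{W2}, and $f_m\in S(\omega/\lambda)$. Integrating from $+\infty$ if $m\geq0$, and from $-\infty$ if $m\leq0$, costs a factor $|\log M|\leq1/\e$.
\end{proof}

The next lemma constructs a \emph{pulse}, that is, an approximate solution which joins two Couette flows. We write $\cN=(\cN_1,\cN_2)$.

\begin{Lemma}\label{pulse}
Fix an integer $J\geq20$. Assume that $n$ is constant near $s=0$ and constant near $s=1$. For $p=p(m)\in S(K\omega)$ with $\|p\|_0<c_0/2$, there are $q$ and $v$ with the following properties, as maps of $p$. We have $q-p=O(\e)$, $v=O(\e^{12})$, and
\begin{equation}\label{residual}
\E-(1-\chi)\cN=O(\e^{J-7})\quad\text{in }S(K^2).
\end{equation}
Near $s=0$ we have $(q,v)=(p,0)$. Near $s=1$ we have $(q,v)=(P(p),0)$, where $P(p)$ is a function of $m$ only. In particular, $P-{\rm Id}=O(\e)$.
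\end{Lemma}

\begin{proof}
Let $\av g$ denote the mean of $g$ in $\theta$. Since $|\sqrt2j_1+j_2|\geq c/|j|$ for $j\in\mathbb Z^2\setminus\{0\}$, the operator $\p_*$ has an inverse on functions of mean zero, which loses a fixed number of derivatives. Define
\begin{equation}\label{I}
\mathcal Ig=\int_0^s\av g\,ds'+\sum_{i=0}^J(-1)^i\e^{i+1}\p_*^{-i-1}\p_s^i(g-\av g).
\end{equation}
This operator is $O(1)$. By telescoping, $(\p_s+\e^{-1}\p_*)\mathcal I-{\rm Id}=O(\e^{J+1})$. Consider
$$\Gamma(q,v)=\Big(p+\e\,\mathcal I\big[\cV+\cW-\e^5\chi\cN_2\big],\ \mathcal G[\chi\cN_1]\Big).$$
By Lemma \ref{est}, $\Gamma-(p,0)=O(\e)$, and its second component is $O(\e^{12})$. Let $z_0=(p,0)$ and $z_{i+1}=\Gamma(z_i)$. The rule \eqref{rule} gives $z_{i+1}-z_i=O(\e^{i+1})$. We take $(q,v)=z_J$, so that
\begin{equation}\label{fixed}
(q,v)-\Gamma(q,v)=O(\e^{J+1}).
\end{equation}
Apply $\p_s+\e^{-1}\p_*$ to the first component and $\nu\p_m\rho^2\p_m$ to the second. By \eqref{defect2}, this gives \eqref{residual}.

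Suppose that $z_i$ defines Couette flows on the two end intervals where $n$ is constant. Then $\cV$, $\cW$ and $\cN$ vanish there. By \eqref{I}, $z_{i+1}$ also defines Couette flows there, and equals $(p,0)$ near $s=0$. The last statements follow by induction.
\end{proof}

\section{Recover the averaged drift as $\e\to0$}
In this section we compute the leading term of $P$, and then combine pulses into a step from one state to another. We use the rescaled variables
\begin{equation}\label{rescale}
\mu=\frac mM,\qquad \kappa(\mu)=\ell\,k(M\mu),\qquad r(\mu)=\int_0^\mu\kappa .
\end{equation}
A prime on a function of $\mu$ denotes $\p_\mu$, and $[\mu]=\sqrt{1+\mu^2}=\lambda/M$. For a number $\alpha>0$, set
$$\rho_\alpha=\alpha+r,\quad \sigma_\alpha=\Big(\int_0^\infty\rho_\alpha^{-2}\Big)^{-1},\quad \tau_\alpha=\p_\alpha\sigma_\alpha,\quad V_\alpha=\p_\alpha\Big(\sigma_\alpha\int_0^\mu\rho_\alpha^{-2}\Big).$$
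The drifts are the odd functions
\begin{equation}\label{B}
B_\kappa(\alpha,\beta)=Z_{\alpha\beta}-Z_{\beta\alpha},\qquad Z_{\alpha\beta}=\frac{\nu\tau_\alpha}{\rho_\alpha^2}\int_0^\mu\Big(\rho_\alpha V_\beta'-\frac{\nu\tau_\beta}{\rho_\beta}\Big).
\end{equation}
A \emph{program} $\mathsf c$ is a finite list of triples $(c,\alpha,\beta)\in\R\times(0,\infty)^2$. We put
$$F_{\mathsf c}(\kappa)=\sum_{(c,\alpha,\beta)\in\mathsf c}c\,B_\kappa(\alpha,\beta),\qquad \cF(m)=\frac1\ell F_{\mathsf c}(\kappa)\Big(\frac mM\Big).$$
Since $V_\beta'=\tau_\beta\rho_\beta^{-2}-2\sigma_\beta\rho_\beta^{-3}$, formula \eqref{B} contains $r$ but no derivative of $r$. Also $\rho_\alpha\geq c[\mu]^{0.99}$. It follows that
\begin{equation}\label{gain}
|B_\kappa(\alpha,\beta)|\leq C|\mu|[\mu]^{-2.97},\qquad \|\cF\|_{K\omega,j}\leq C\big(j,\mathsf c,\|k\|_{K,j-1}\big)\quad(j\geq1).
\end{equation}
This gain of one derivative will be used in section 5.

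\begin{Lemma}\label{drift}
For each program $\mathsf c$ there are smooth functions $n_0(\theta_2,s)>0$ and $A(\theta,s)$, depending only on $\mathsf c$, with $n_0=1$ and $A=0$ near $s=0$ and $s=1$, such that the pulse with $n=n_0+\e A$ satisfies
$$P(0)=\e^5\cF+O(\e^6)\quad\text{in }S(K\omega).$$
\end{Lemma}

\begin{proof}
\emph{Choice of the control.} Assign disjoint closed intervals of $(0,1)$ to the triples of $\mathsf c$. The computation below is pointwise in $s$, so their contributions add up. We may therefore consider one triple $(c,\alpha_1,\alpha_2)$, with its interval $I$. Take disjoint closed intervals $\Theta_1,\Theta_2\subset(0,2\pi)$, with $\Theta_1$ on the left. Let $n_0=\alpha_i$ on $\Theta_i\times I$, and let $A=A_1+A_2$ with $A_i$ supported in $\T\times\Theta_i\times I$. The matrix
$$c_{ij}(s)=\av{\p_1A_i\;\p_*^{-1}\p_1A_j}$$
is antisymmetric, because $\p_*^{-1}$ is. We can arrange that $\int_0^1c_{12}\,ds=c$. Indeed, let $\vartheta=\theta_1-\sqrt2\theta_2$, and take $A_2=a_0(s)a_2(\theta_2)\sin\vartheta$ with $a_0\not\equiv0$ and $\int a_2=1$. For $\theta_2\in\Theta_1$ one finds
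$$\p_*^{-1}\p_1A_2=a_0\operatorname{Re}(z e^{{\rm i}\vartheta}),\qquad z=\big(e^{2\pi{\rm i}\sqrt2}-1\big)^{-1}.$$
With $A_1=a_0(s)a_1(\theta_2)\operatorname{Im}(ze^{{\rm i}\vartheta})$, we get $c_{12}=\frac{|z|^2}{4\pi}a_0^2\int a_1$, and $\int a_1$ is at our disposal.

\emph{The oscillating part.} Under \eqref{rescale}, with $\rho$ measured in units of $M/\ell$, both $q$ and $\cV$ scale like $k$. We write all formulas in these units. Since $\cW$ is linear in $v$, \eqref{fixed} with $p=0$ gives
\begin{equation}\label{q}
q=\e\,\mathcal I\cV(\rho)+O(\e^{13}).
\end{equation}
Let $\tilde q=q-\av q$, and write
$$\rho=\rho^0+\e A+\tilde\rho,\qquad \rho^0=n_0+r+\int_0^\mu\av q,\qquad \tilde\rho=\int_0^\mu\tilde q.$$
By \eqref{q}, $\av q=O(\e)$ and $\tilde q=O(\e^2)$. As $\rho^0$ does not depend on $\theta_1$, we have $\cV(\rho^0)=0$. Taylor's formula and \eqref{V} give
$$\cV(\rho)=\e\sum_jG_j\,\p_1A_j+O(\e^2),\qquad G_j=\Phi_jr''-\frac{\nu\tau_j}{\rho_j},\qquad \Phi_j=\int_0^\mu V_j.$$
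Here the index $j$ on $\rho,\tau,V$ stands for $\alpha_j$. Using \eqref{q} again,
\begin{equation}\label{osc}
\tilde q=\e^3\sum_jG_j\,\p_*^{-1}\p_1A_j+O(\e^4).
\end{equation}
The function $G_j$ is even. Hence $H_j=\int_0^\mu G_j$ and the leading term of $\tilde\rho$ are odd.

\emph{The mean part.} Integrating by parts in $\theta_1$ in \eqref{V}, we obtain
$$\av{\cV(\rho)}=\p_\mu\Big\langle\tilde q\int_0^\mu\p_1U\Big\rangle-\nu\Big\langle\frac{\p_1\sigma}\rho\Big\rangle.$$
Since $\int_0^\mu\p_1U=\e\sum_i\Phi_i\p_1A_i+O(\e^2)$, the first term is
$$\e^4\sum_{i,j}c_{ij}(\Phi_iG_j)'+O(\e^5).$$
Consider $\av{\p_1\sigma/\rho}$ as a function of $(\e A,\tilde\rho)$, with $\rho^0$ fixed. It vanishes when $\tilde\rho=0$, because $\sigma$ and $\rho$ then depend on $\theta_1$ only through the scalar $A$. Its differential at $(0,0)$ also vanishes, because $\rho^0$ does not depend on $\theta_1$. So, up to $O(\e^5)$, it equals the mixed second order term
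$$-\e\sum_i\rho_i^{-2}\big\langle\tau_i\,\tilde\rho\,\p_1A_i+A_i\,\p_1\tilde\sigma_i\big\rangle,\qquad \tilde\sigma_i=\sigma_{\alpha_i}^2\int_\R\rho_i^{-3}\tilde\rho .$$
By parity, $\tilde\sigma_i=O(\e^4)$. With \eqref{osc}, we conclude that
$$\av{\cV(\rho)}=\e^4\sum_{i,j}c_{ij}\Big[(\Phi_iG_j)'+\frac{\nu\tau_iH_j}{\rho_i^2}\Big]+O(\e^5).$$
The symmetric term $\Phi_i\Phi_jr''$ drops out of this sum. Exchanging $i$ and $j$ in the remaining part of $\Phi_iG_j$, we may replace the bracket by
$$\nu\tau_i\Big[\Big(\frac{\Phi_j}{\rho_i}\Big)'+\frac{H_j}{\rho_i^2}\Big]=\frac{\nu\tau_i}{\rho_i^2}\big(\rho_iV_j-\Phi_jr'+H_j\big).$$
The last parenthesis vanishes at $\mu=0$, and its derivative is $\rho_iV_j'-\nu\tau_j/\rho_j$. So this expression is $Z_{\alpha_i\alpha_j}$, and
$$\av{\cV(\rho)}=\e^4c_{12}B_\kappa(\alpha_1,\alpha_2)+O(\e^5).$$
Finally, $P(0)=\e\int_0^1\av{\cV}\,ds+O(\e^{13})$ by \eqref{q}.
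\end{proof}

The error in Lemma \ref{drift} need not be odd, and its estimate loses derivatives. Both points must be repaired before we can iterate. We also have to lower the central density.

\begin{Lemma}\label{step}
Fix a program $\mathsf c$ and $J\geq20$. There is an integer $d$ with the following property. Let $(M,k)$ be a state, let $\e$ be small in terms of $\|k\|_d$, and put
$$h=2^J\e^5,\qquad M^+=e^{-h}M.$$
There is a smooth flow on a time interval of length $(2^J+1)\e^6$ which, near the two ends, equals the Couette flows of $(M,k)$ and $(M^+,k^+)$. Here
\begin{equation}\label{R}
k^+=k+h(\cF+\cR),\qquad \|\cR\|_{K\omega,j}\leq\e^{\frac12}\,C_j\big(\|k\|_{\max(j-1,d)}\big)\quad(j\geq0),
\end{equation}
and $\cR$ is odd. The flow consists of $2^J+1$ pieces. Up to the reflection $(x,y,\u)\mapsto-(x,y,\u)$, each piece has the form \eqref{ansatz}, with $(q,v)=O(\e)$, and satisfies \eqref{residual}. The family of controls $n$ depends only on $\mathsf c$.
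\end{Lemma}

\begin{proof}
\emph{Symmetrization.} Let $P$ be the map of Lemma \ref{drift}, and let $\sS p(m)=-p(-m)$. The reflection preserves the form of the equations and the velocities $\pm1$ at $m=\pm\infty$. It acts on $\rho_m$ by $\sS$, and $\sS k=k$. So a reflected pulse realizes the map $\sS P\sS$. Define
$$P_0=P,\qquad \bar P_i=\sS P_i\sS,\qquad P_{i+1}=\bar P_i\circ P_i .$$
The map $P_J$ is realized by $2^J$ consecutive pulses. They join smoothly, since they coincide with the same Couette flow near each junction. Put $\Delta_i=P_i-\bar P_i$ and $Q_i=\bar P_i-{\rm Id}=O(\e)$. As $\bar P_{i+1}=P_i\circ\bar P_i$, we have
$$\Delta_{i+1}=(\Delta_i-\Delta_i\circ\bar P_i)+(Q_i\circ P_i-Q_i\circ\bar P_i).$$
By \eqref{rule} and induction, $\Delta_i=O(\e^{i+1})$. Thus $p_J=P_J(0)$ satisfies
$$p_J-\sS p_J=\Delta_J(0)=O(\e^{J+1}).$$
If $p=O(\e^5)$, then both $P(p)$ and $\sS P\sS(p)$ equal $p+\e^5\cF+O(\e^6)$, by Lemma \ref{drift}, \eqref{rule} and $\sS\cF=\cF$. Hence $p_J=h\cF+O(\e^6)$.

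\emph{Lowering the central density.} Fix a smooth monotone $\varsigma(s)$, equal to $0$ near $0$ and to $1$ near $1$. We add one last pulse, starting from $p_J$, with
$$n=1-\varsigma(s)+\varsigma(s)\frac{M^+\sK(M^+)}{M\sK(M)}.$$
We may assume $h\leq1$, so that $e^{-1}\leq n\leq1$. For this pulse all the iterates in Lemma \ref{pulse} are independent of $\theta$. So $\cV=\cW=0$, its map is ${\rm Id}+O(\e^{19})$, and this map commutes with $\sS$. The final value of $q$ is therefore
$$p^+=h(\cF+\cR_0)+O(\e^{J+1}),\qquad \cR_0\text{ odd},\quad \cR_0=O(\e).$$

\emph{Smoothing.} By \eqref{O}, there is $d$ such that $\|\cR_0\|_j\leq\e\,C_j(\|k\|_{j+d})$ for all $j$. In the variable $\zeta=\operatorname{arsinh}(m/M)$ we have $\lambda\p_m=\p_\zeta$. So $\|f\|_{K\omega,j}$ is equivalent, uniformly in $M$, to the $C^j$ norm of $f/(K\omega)$ in $\zeta$. Let $\cR/(K\omega)$ be the convolution of $\cR_0/(K\omega)$, at scale $\varrho=\e^{1/(2d+2)}$, with an even Schwartz kernel whose Fourier transform equals $1$ near zero. Then $\cR$ is odd, and for all $i,j$,
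$$\|\cR\|_j\leq C\varrho^{-d-1}\|\cR_0\|_{\max(j-d-1,0)},\qquad \|\cR-\cR_0\|_j\leq C\varrho^i\|\cR_0\|_{j+i}.$$
The first bound is \eqref{R}. The second gives $\cR-\cR_0=O(\e^{J+1})$. In the last pulse we now add to $q$ the function
$$\varsigma(s)\big(h\cF+h\cR-p^+\big)=O(\e^{J+1}).$$
The flow then ends with the required Couette flow. Estimate \eqref{residual} is preserved by \eqref{rule}, since $\E-(1-\chi)\cN$ is $O(\e^{-7})$ in $S(K^2)$ as a map of $(q,v)$.
\end{proof}

\section{Density of the averaged drifts}
We now show that the drifts \eqref{B} approximate any direction, for all $\kappa$ near a well chosen profile. For $j=2,3$, let
$$I_j(z;\kappa)=\int_0^\infty\frac{d\mu}{(z+r(\mu))^j},\qquad z\in\mathbb C\setminus(-\infty,0].$$
Then $\sigma_\alpha=1/I_2(\alpha)$ and $\tau_\alpha=2I_3(\alpha)/I_2(\alpha)^2$. Formula \eqref{B} simplifies greatly if $\tau_\beta=0$. This never happens for $\beta>0$, but we can make it happen for a complex $\beta$.

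\begin{Lemma}\label{profile}
There is a smooth odd function $\kappa_*$, positive on $(0,\infty)$, equal to $\mu$ near $0$ and to $1$ for large $\mu$, such that $I_3({\rm i};\kappa_*)=0$.
\end{Lemma}

\begin{proof}
Start from any $\kappa^0$ with all the properties except the last one. Using its primitive $r$ as a variable on $(0,\infty)$, write $d\mu=g^0(r)\,dr$. The numbers
$$\int_0^\infty({\rm i}+r)^{-3}g(r)\,dr,\qquad 0\leq g\in C_c^\infty(0,\infty),$$
form a convex cone. It lies in no closed half-plane, because the arguments of $({\rm i}+r)^{-3}$ fill an interval of length $3\pi/2$. So the cone is $\mathbb C$, and some $g$ gives the value $-I_3({\rm i};\kappa^0)$. Define $\mu(r)=\int_0^r(g^0+g)$ and $\kappa_*=dr/d\mu$.
\end{proof}

For $0<\eta\leq\frac14$, let $\mathcal A_\eta$ be the set of odd measurable functions $\kappa$ such that
$$\tfrac12[\mu]^{-\frac1{100}}\kappa_*\leq\kappa\leq2\kappa_*\ \text{ on }(0,\infty),\qquad |\kappa-\kappa_*|\leq2\eta\kappa_*\ \text{ on }(0,1/\eta).$$
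Let $X$ be the space of odd functions $F$ such that $[\mu]^{3/2}F/\mu$ is continuous on $\R$ and tends to zero at infinity, with the norm $\|F\|_X=\sup[\mu]^{3/2}|F/\mu|$. The first bound in \eqref{gain} holds uniformly on $\mathcal A_\eta$, and $B_\kappa(\alpha,\beta)\in X$.

\begin{Lemma}\label{dense}
There is $\eta\in(0,\frac14]$ such that, for every $\kappa\in\mathcal A_\eta$, the functions $B_\kappa(\alpha,\beta)$ with $\alpha,\beta>0$ span a dense subspace of $X$.
\end{Lemma}

\begin{proof}
As $\eta\to0$, the holomorphic functions $I_j(\cdot\,;\kappa)$ converge locally uniformly to $I_j(\cdot\,;\kappa_*)$, uniformly for $\kappa\in\mathcal A_\eta$. Also $\operatorname{Im}I_2({\rm i};\kappa_*)<0$. By Rouch\'e's theorem we can fix $\eta$ so that, for each $\kappa\in\mathcal A_\eta$, there is $z_*$ near ${\rm i}$ with
$$I_3(z_*)=0,\qquad I_2(z_*)\neq0,\qquad \vartheta_*:=\arg z_*\in\Big(\frac\pi3,\frac{2\pi}3\Big).$$
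Define
$$\phi(\mu)=\int_0^\mu(z_*+r)^{-3},\qquad \psi(\mu)=\int_0^\mu\phi\,\kappa .$$
We claim that
\begin{equation}\label{nonzero}
\psi(\mu)\neq0\qquad\text{for all }\mu>0.
\end{equation}
The argument of $e^{3{\rm i}\vartheta_*}(z_*+r)^{-3}$ increases strictly from $0$ to $3\vartheta_*<2\pi$. So its imaginary part is first positive and then negative. Its integral over $(0,\infty)$ is zero, since $I_3(z_*)=0$. Hence $\operatorname{Im}(e^{3{\rm i}\vartheta_*}\phi)>0$ on $(0,\infty)$, and \eqref{nonzero} follows from $\kappa>0$.

A continuous linear functional on $X$ has the form $F\mapsto\int_{[0,\infty)}(F/\mu)\,d\Lambda$, where $\Lambda$ is a real measure with
\begin{equation}\label{dual}
\int[\mu]^{-\frac32}\,d|\Lambda|<\infty.
\end{equation}
Assume that it annihilates all the $B_\kappa(\alpha,\beta)$. By the Hahn-Banach theorem, it is enough to prove that $\Lambda=0$.

For fixed $\alpha>0$, the function $\beta\mapsto I_2(\beta)^2B_\kappa(\alpha,\beta)$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$, and satisfies the first bound in \eqref{gain} locally uniformly. So the functional annihilates its value at $\beta=z_*$. Since $\tau_{z_*}=0$, this value is
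$$-\frac{2\nu I_2(z_*)\tau_\alpha}{\rho_\alpha^2}\int_0^\mu\rho_\alpha\phi'=-2\nu I_2(z_*)\tau_\alpha\Big(\frac\phi{\alpha+r}-\frac\psi{(\alpha+r)^2}\Big),$$
and $\tau_\alpha>0$. Let $\Lambda_1$ and $\Lambda_2$ be the images of $(\phi/\mu)\Lambda$ and $(\psi/\mu)\Lambda$ under the homeomorphism $\mu\mapsto r$ of $[0,\infty)$. We have shown that
$$\int\frac{d\Lambda_1(r)}{\alpha+r}=\int\frac{d\Lambda_2(r)}{(\alpha+r)^2}\qquad\text{for all }\alpha>0.$$
Both integrals converge absolutely, because $|\phi|\leq C\mu/[\mu]$ and $|\psi|\leq Cr\mu/[\mu]$. The two sides are the Laplace transforms in $t$ of $\int e^{-tr}d\Lambda_1$ and $t\int e^{-tr}d\Lambda_2$. Using twice the injectivity of the Laplace transform, we get $\Lambda_1=\p_r\Lambda_2$ in the sense of distributions.

Let $\Lambda_0$ be the image of $\mu^{-1}\Lambda|_{(0,\infty)}$ under $\mu\mapsto r$. As a function of $r$, $\psi$ is $C^1$ with derivative $\phi$. So the last identity gives
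$$\int\p_r(\psi g)\,d\Lambda_0=0\qquad\text{for all }g\in C_c^1((0,\infty);\mathbb C).$$
By \eqref{nonzero}, $\psi g$ is an arbitrary $C^1$ test function. Hence $\Lambda_0=c\,dr$, that is, $d\Lambda=c\,\mu\kappa\,d\mu$ on $(0,\infty)$. This violates \eqref{dual} unless $c=0$. So $\Lambda=c_1\delta_0$. Then $\Lambda_2=0$ and $\Lambda_1=c_1z_*^{-3}\delta_0$, which forces $c_1=0$.
\end{proof}

From now on $\eta$ is fixed as in Lemma \ref{dense}.

\begin{Proposition}\label{finite}
For every $\delta>0$ there is a finite set of programs such that, for every $\kappa\in\mathcal A_\eta$, one of them satisfies $\|F_{\mathsf c}(\kappa)-\mu\kappa_*'\|_X<\delta$.
\end{Proposition}

\begin{proof}
Note that $\mu\kappa_*'\in X$. The set $\mathcal A_\eta$ is compact and metrizable for the weak-$*$ topology of $L^\infty$. If $\kappa$ converges in this topology, then $r$ converges locally uniformly. By \eqref{B}, dominated convergence and the uniform decay in \eqref{gain}, each $F_{\mathsf c}$ is continuous from $\mathcal A_\eta$ to $X$. So the set where a given program satisfies the inequality is open. These sets cover $\mathcal A_\eta$ by Lemma \ref{dense}, and we take a finite subcover.
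\end{proof}

\section{Recover the limit as $M\to0$}
In this section we prove Theorem \ref{thm1}. We repeat Lemma \ref{step}, choosing the program at each step so as to follow the curve
$$k_M(m)=K\,\kappa_*(m/M).$$
The order $J$ will tend to infinity very slowly.
\vskip0.3cm

\emph{Step 1: the reference curve and the choice of programs.} We have $|k_M|\simeq K|m|/\lambda$, and $k_M$ is bounded in $S(K)$. We will keep
\begin{equation}\label{close}
|k-k_M|\leq\eta|k_M|.
\end{equation}
This implies \eqref{state}, and fixes $C_0$. As $M\to0$, we have $\ell K\to1$ locally uniformly in $\mu$. So, for small $M$, \eqref{close} also implies $\kappa\in\mathcal A_\eta$. Next,
$$-M\p_Mk_M=K\Big(\mu\kappa_*'(\mu)-\frac{\lambda\sK'(\lambda)}{\sK(\lambda)}\,\frac{\kappa_*(\mu)}{[\mu]^2}\Big).$$
This function and $(M\p_M)^2k_M$ are bounded in $S(K[\mu]^{-2})$. Moreover $\lambda\sK'/\sK$ and its derivatives in $\log\lambda$ tend to $0$ as $\lambda\to0$. Hence, for $h\leq1$ and $M^+=e^{-h}M$, the quotient $(k_{M^+}-k_M)/h$ is bounded in $S(K\omega)$, and
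\begin{equation}\label{tangent}
\Big\|\frac{k_{M^+}-k_M}h-\frac{\mu\kappa_*'}\ell\Big\|_{K\omega,1}\to0\qquad\text{as }M,h\to0.
\end{equation}

Consider any sequence $M_{i+1}=e^{-h_i}M_i$ with $M_0\leq\frac13$ and $0<h_i\leq1$. Give the index $i$ to the weights built on $M_i$. There is a constant $C_*$, depending only on $\sK$, such that
\begin{equation}\label{sum}
\sum_{i<I}h_i\frac{K_i\omega_i}{\lambda_i^j}\leq C_*\frac{K_I}{\lambda_I^j}\qquad\text{for all }I,j\geq1.
\end{equation}
Indeed, $K_i\leq K_I$, $\lambda_i\geq\max(\lambda_I,M_i)$, and
$$\frac{\lambda_I}{\lambda_i}\,\omega_i\leq\min\Big\{\frac{\lambda_I}{M_i},\Big(\frac{M_i}{\lambda_I}\Big)^{\frac14}\Big\}+\frac1{\sK(M_i)}.$$
The sum of the right side against $h_i$ is bounded by a constant times its integral against $dM/M$ over $(0,1)$. This is uniformly bounded, by \eqref{K}.

Fix $\delta>0$ such that
\begin{equation}\label{delta}
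2C_*\delta\,K\frac{|m|}\lambda\leq\eta|k_M|\qquad\text{for all }m,M,
\end{equation}
and take the finite set of programs given by Proposition \ref{finite}. This fixes the family of controls $n$ once and for all.
\vskip0.3cm

\emph{Step 2: the size of the defect.} For an integer $N\geq1$, a \emph{step of level $N$} from a state satisfying \eqref{close} is the flow of Lemma \ref{step}, for a program selected by Proposition \ref{finite}, with
$$L=30N+50,\qquad J=(N+2)L+7N+8,\qquad \frac1\e=\lfloor\ell^{-1/L}\rfloor.$$
Thus $(\e/2)^L\leq\ell\leq\e^L$. For fixed $N$ and small $M$, we have $\e\leq|\log M|^{-2}$.

Let $\p^\alpha$ be an Eulerian space-time derivative of order at most $N$. By \eqref{residual}, Lemma \ref{est}(b) and $K\leq1/\ell$,
$$|\p^\alpha(\E-(1-\chi)\cN)|\leq C\e^{J-7-7N}\ell^{-N-2}\leq C\e.$$
On the support of $1-\chi$ we have $K\leq2\e^{-30}$. So Lemma \ref{est}(b),(c) gives
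$$|\p^\alpha((1-\chi)\cN)|\leq C\ell\,\e^{-47-30N}\leq C\e.$$
Therefore, throughout the step,
\begin{equation}\label{small}
\|\E\|_{C^N}\leq C\e,
\end{equation}
where $C$ depends only on $N$ and on one norm of $k$.
\vskip0.3cm

\emph{Step 3: the iteration.} A step changes $k-k_M$ by $he$, where
$$e=\cF+\cR-\frac{k_{M^+}-k_M}h.$$
Let $d_N$ and $C_{N,j}(\cdot)$ be the integer and the functions in \eqref{R} at level $N$, taken common to our finitely many programs. We may assume that $d_N\geq N$ and that each $C_{N,j}$ is nondecreasing.

We define bounds $R_j$ by induction. Let $R_0=2\sup\kappa_*$. Given $R_{j-1}$, use \eqref{gain} to choose $F_j$ such that $\|e-\cR\|_{K\omega,j}\leq F_j$ whenever $\|k\|_{j-1}\leq R_{j-1}$. Put
\begin{align*}
T_j&=1+\sum_{N:\ d_N\leq j-1}C_{N,j}(R_{j-1}),\\
R_j&=R_{j-1}+\sup_M\|k_M\|_{K,j}+C_*(F_j+T_j).
\end{align*}
The sum has finitely many terms. We call a state \emph{good} if it satisfies \eqref{close} and $\|k\|_{K,j}\leq R_j$ for all $j$.

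At a fixed level, $\e\to0$ as $M\to0$. So we can choose thresholds $M^{(N)}$, decreasing strictly to $0$, with the following property. From every good state with $M\leq M^{(N)}$, the step of level $N$ is defined, and
\begin{gather}
h\leq1,\qquad \e\leq|\log M|^{-2},\qquad \|\cR\|_{d_N}\leq1,\qquad |e|\leq2\delta K\omega\frac{|m|}\lambda,\label{th1}\\
\|q\|_N+\|v\|_N+\|\E\|_{C^N}\leq\frac1N\quad\text{on each piece.}\label{th2}
\end{gather}
Here \eqref{th2} comes from Lemma \ref{step} and \eqref{small}. For the bound on $e$, Proposition \ref{finite} gives
$$\Big|\cF-\frac{\mu\kappa_*'}\ell\Big|\leq\frac\delta\ell\,|\mu|[\mu]^{-\frac32}\leq\delta K\omega\frac{|m|}\lambda.$$
The other terms are small by \eqref{R} and \eqref{tangent}, because an odd function $f$ satisfies $|f|\leq C\|f\|_{K\omega,1}K\omega|m|/\lambda$. Using \eqref{th1} when $j\leq d_N$ and \eqref{R} when $j>d_N$, we also get $\|\cR\|_j\leq T_j$. Hence, at every level,
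\begin{equation}\label{ej}
\|e\|_{K\omega,j}\leq F_j+T_j\qquad(j\geq1).
\end{equation}

Start from the good state $M_0=M^{(1)}$, $k_0=k_{M_0}$. Given a good state $(M_i,k_i)$, perform the step of level $N$, where $M^{(N+1)}<M_i\leq M^{(N)}$. If the states with $i<I$ are good, then $k_I$ is odd and
\begin{equation}\label{series}
k_I-k_{M_I}=\sum_{i<I}h_ie_i.
\end{equation}
By \eqref{th1}, \eqref{sum} with $j=1$, and \eqref{delta}, $k_I$ satisfies \eqref{close}. By \eqref{ej} and \eqref{sum},
$$\lambda_I^j\,|\p_m^j(k_I-k_{M_I})|\leq C_*(F_j+T_j)K_I\qquad(j\geq1).$$
So $(M_I,k_I)$ is good, and the iteration never stops.

At each level $h$ is bounded below. So each level contains finitely many steps, $M_i\to0$, and the level tends to infinity. Step $i$ lasts at most $2\e_ih_i\leq2h_i|\log M_i|^{-2}$, and $|\log M_{i+1}|=|\log M_i|+h_i$. Hence the total duration is finite. After a translation in time, the steps accumulate at $T$. We obtain a smooth flow on $\T\times\R$ for $t<T$ close to $T$. By \eqref{th2}, its defect tends to zero with all derivatives.
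\vskip0.3cm

\emph{Step 4: the limit.} The states are good, the family of controls is fixed, and \eqref{th2} holds. So \eqref{rhosize}, and the bound on each fixed norm in Lemma \ref{est}(a),(b), hold with constants independent of the step. Also $\ell\e^{-j}\to0$ for every $j$, since $L\to\infty$.

For $m\neq0$, the series in \eqref{series} converges absolutely. So $k_i\to k_\infty$ pointwise, where $k_\infty$ is odd and $k_\infty\simeq\sK(m)$ for $m>0$. We have $|k+q|\leq C\sK(|m|)$ and $1/\rho\leq C/(|m|\sK(|m|))$. By \eqref{K} and dominated convergence, as $t\to T$,
$$\rho\to\rho_\infty=\int_0^mk_\infty\simeq|m|\sK(|m|),\qquad Y\to Y_\infty=\int_0^m\frac1{\rho_\infty},\qquad \Psi\to|m|,$$
uniformly for bounded $m$. For the last limit we used
\begin{equation}\label{velocity}
\Big|u-\frac m\lambda\Big|\leq C\omega,\qquad |w|\leq C\ell\e^{-7}.
\end{equation}
On a compact subset of $\{m\neq0\}$, we have $\omega\leq C\ell$. There, the $m$-derivatives of $Y$ and $\Psi$ are bounded, and any derivative of order $j$ involving $t$ or $x$ is bounded by $C\ell\e^{-7j}$. By the Arzel\`a-Ascoli theorem, $Y_\infty$ is smooth for $m\neq0$, and
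\begin{equation}\label{outer}
Y-Y_\infty\to0,\quad \Psi-|m|\to0\quad\text{with all derivatives, locally in }\{m\neq0\}.
\end{equation}

Now let $|m|\leq1$ and $a>0$. The function $\p_y\log\rho=\rho_m$ is bounded in $S(K)$. By \eqref{euler}, the Eulerian derivatives of $\log\rho$ in $t$ and $x$, multiplied by $\e^7$, are bounded in $S(\ell K)$. So, by Lemma \ref{est}(b),
\begin{equation}\label{pressure}
|\p_y^j\rho^a|\leq C\lambda^aK^{a+j}\leq C,\qquad |\p^\alpha\rho^a|\leq C\ell\e^{-7|\alpha|}\lambda^aK^{a+|\alpha|}\to0,
\end{equation}
where $\p^\alpha$ is any Eulerian derivative involving $t$ or $x$. Here we used the second property in \eqref{K}.
\vskip0.3cm

\emph{Step 5: passage to the torus.} Let $\bar m=\pi\bar\rho/2$, and choose $0<m_0<\frac14\min(1,\bar m)$ with $Y_\infty(4m_0)<1$. Let $Y_*$ be an odd function on $[-\bar m,\bar m]$, smooth with positive derivative for $m\neq0$, equal to $Y_\infty$ for $|m|\leq3m_0$, affine near $\bar m$, and such that $Y_*(\bar m)=\pi/2$. Let $\xi\in C_c^\infty(-3m_0,3m_0)$ be equal to $1$ on $[-2m_0,2m_0]$. We replace $Y$ and $\Psi$ by
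$$Y_*+\xi(Y-Y_\infty)\qquad\text{and}\qquad |m|+\xi(\Psi-|m|).$$
Nothing changes for $|m|\leq2m_0$. By \eqref{outer}, the new $Y$ has $Y_m>0$ for $t\geq t_0$, if $t_0\in(0,T)$ is close to $T$. Lemma \ref{mass} gives a solution of the continuity equation in the strip $|y|\leq\pi/2$. Near $y=\pm\pi/2$, it has constant density and velocity $(\pm1,0)$. We extend it by
$$(\rho,u,w)(t,x,\pi-y)=(\rho,u,-w)(t,x,y),$$
and obtain a smooth flow on $\T^2$ with mean density $\bar\rho$. Define $\rho_*$ by $\rho_*(Y_*(m))=1/\p_mY_*(m)$ for $m\neq0$, by $\rho_*(0)=0$, and by the same reflection.

For $|m|\geq m_0$, \eqref{outer} shows that the flow converges with all derivatives to the steady flow $(\rho_*,\u_*)$. The latter has positive density and zero defect there. Together with Step 3, this proves (a). Part (c) follows from \eqref{velocity} and \eqref{outer}. Finally, $\rho\to\rho_*$ outside $\Sigma$, so (b) follows from \eqref{pressure} and the Arzel\`a-Ascoli theorem. This completes the proof of Theorem \ref{thm1}.

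\section{Recover the singular solutions}
We now prove Theorem \ref{thm2}. Let $\bar\rho$ be the mean of $\rho_0$, and denote by $(\rho^1,\u^1)$ the flow of Theorem \ref{thm1}. In three dimensions, we regard it as independent of the third variable, with zero third component of the velocity.

We first connect it to the initial data. Choose a smooth function $\vartheta(t)$, equal to $t$ near $0$, and so small that
$$\rho^\sharp=\rho_0-\vartheta(t)\Dv(\rho_0\u_0)>0\quad\text{on }[0,T]\times\O.$$
Let $\xi(t)\in[0,1]$ be smooth, equal to $0$ in a neighborhood of $[0,t_0]$ and to $1$ near $T$. Define $(\rho,\u)$ on $[0,T)\times\O$ by
\begin{align*}
\rho&=(1-\xi)\rho^\sharp+\xi\rho^1,\\
\rho\u&=(1-\xi)\vartheta'\rho_0\u_0+\xi\rho^1\u^1-\xi'\nabla\Delta^{-1}(\rho^1-\rho^\sharp).
\end{align*}
This makes sense because $\rho^1$ and $\rho^\sharp$ have the same mean. The flow is smooth, has positive density, solves the continuity equation, and takes the data \eqref{data}. It equals $(\rho^1,\u^1)$ near $T$. With $\E$ its defect, set
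$$b=-\frac\gamma{\gamma-1}\rho_*^{\gamma-1},\qquad {\bf g}=\E+\frac\gamma{\gamma-1}\nabla\big(\rho^{\gamma-1}-\rho_*^{\gamma-1}\big)\quad\text{for }t<T,$$
and ${\bf g}=0$ for $t\geq T$. By Theorem \ref{thm1}(a),(b), the function $b$ is smooth and all derivatives of ${\bf g}$ tend to $0$ as $t\to T$. So ${\bf g}\in C^\infty([0,\infty)\times\O)$. Every positive power of $\rho_*$ is smooth and vanishes on $\Sigma$, hence $b$ vanishes there to infinite order. By \eqref{force}, $(\rho,\u)$ solves \eqref{NS} with $\ff={\bf g}-\nabla b$. Its behavior at time $T$ is given by Theorem \ref{thm1}(b),(c). Since $\u_*$ jumps across $\Sigma$, every H\"older norm of $\u(t)$ tends to infinity.

For the last statement of the theorem, note that the continuity equation and the defect are unchanged when $\rho$ is multiplied by a constant $c>0$. So $(c\rho,\u)$ solves \eqref{NS} with the force
$$\E+\frac{\gamma\,c^{\gamma-1}}{\gamma-1}\nabla\rho^{\gamma-1},$$
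extended for $t\geq T$ by its value at $T$. We move the initial time so close to $T$ that $\|\E\|_{C^j}\leq\delta/2$, and then take $c$ small. This proves Theorem \ref{thm2}.
\vskip0.3cm

It remains to justify Remark \ref{weak}. In the weak formulation, the viscous term is defined through
$$\rho\nabla\u=\nabla(\rho\u)-2\sqrt\rho\,\u\otimes\nabla\sqrt\rho.$$
This expression vanishes for $(\rho_*,\u_*)$. We also have $\Dv(\rho_*\u_*)=0$, $\Dv(\rho_*\u_*\otimes\u_*)=0$ and $\nabla\rho_*^\gamma=-\rho_*\nabla b$. So $(\rho_*,\u_*)$ is a steady weak solution for $t\geq T$, on which the dissipation and the total work of the force in \eqref{energy} vanish, and the pressure term in \eqref{BD} equals the right side. The functions $\rho$, $\nabla\sqrt\rho$ and $\sqrt\rho\,\u$ are bounded, and continuous in $L^2(\O)$ across $t=T$. Hence the extension solves \eqref{NS} in the sense of distributions and satisfies \eqref{energy} and \eqref{BD}. These two identities give $\sqrt\rho\,\nabla\u$ and $\nabla\rho^{\gamma/2}$ in $L^2$ on finite time intervals. The Mellet-Vasseur bound on $\rho(1+|\u|^2)\ln(1+|\u|^2)$ holds because $\rho$ and $\u$ are bounded.

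\end{document}
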